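\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Wigner integrals over large convex sets: analyticity, curvature and $\ell^p$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flandrin conjectured that the integral of a normalised Wigner distribution over a convex set is at most $1$. This is known to be true for discs and false for large squares. We show that if it holds for all large dilates of a planar convex body, then the boundary of that body is real analytic and has nowhere vanishing curvature. We also characterise the smooth bodies for which it holds in the limit of large dilations. Finally we answer a question of Lerner on $\ell^p$ balls: in every dimension, and for every $p\neq2$, the inequality fails for all large radii. In the plane, for $1<p<\infty$, we identify the limit of the best constant.
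\end{abstract}

\maketitle

\section{Introduction and statements of results}
This paper concerns the convex regions of phase space on which a Wigner distribution can have more than its total mass. After recalling what is known, we state our results in three groups. Sections \ref{sub2} and \ref{sub3} relate this phenomenon to the regularity and to the curvature of the boundary. Section \ref{sub4} applies these results to $\ell^p$ balls.

\subsection{Background: Flandrin's inequality}
The \emph{Wigner distribution} of $u,v\in\mathcal{S}(\R^n)$ is
$$
W(u,v)(x,\xi)=\frac1{(2\pi)^n}\int_{\R^n}u(x+\tfrac y2)\overline{v(x-\tfrac y2)}e^{-iy\cdot\xi}\,dy,
$$
and its integral over $\R^{2n}$ is $\langle u,v\rangle$. For a measurable set $K\subset\R^{2n}$ let
$$
\Lambda(K)=\sup\Bigl\{\int_KW(u,u):u\in\mathcal{S}(\R^n),\ \|u\|_2=1\Bigr\}.
$$
This quantity is invariant under affine symplectic maps \cite{Fo}. When $n=1$ these are the affine maps of determinant $1$.

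Although $W(u,u)$ usually changes sign, its Radon transform is nonnegative, so that $\Lambda(K)=1$ when $K$ is a half-space. In 1988 Flandrin \cite{Fl} proved that
\begin{equation}\label{Flan}
\Lambda(K)\leq1
\end{equation}
when $K$ is a disc, and conjectured the same for all convex sets; see also \cite{BDW}. The inequality holds for euclidean balls in all dimensions (Lieb and Ostrover \cite{LO}) and for the region above a parabola \cite{Le}. However, Delourme, Duyckaerts and Lerner \cite{DDL} proved that it fails for a quadrant, and hence for large squares. Earlier studies of sectors and hyperbolic regions appear in \cite{We,WB}.

It is then natural to ask which convex sets do satisfy \eqref{Flan}. Since $|W(u,u)|\leq\pi^{-n}\|u\|_2^2$, every set of small volume does. We therefore consider the dilates $\lambda K$ of a fixed set, with $\lambda$ large. If $K$ has nonempty interior, then testing on gaussians gives $\liminf_{\lambda\to\infty}\Lambda(\lambda K)\geq1$.

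\subsection{Analyticity}\label{sub2}
The example of the square might suggest that corners are responsible for the failure of \eqref{Flan}. In fact any departure from analyticity is enough.

\begin{theorem}\label{t:an}
Let $K\subsetneq\R^2$ be a closed convex set with nonempty interior.
\begin{enumerate}
\item If $\Lambda(\lambda K)\leq1$ for all sufficiently large $\lambda$, then $\partial K$ is real analytic.
\item If $\Lambda(\lambda K)\leq1+O(\lambda^{-N})$ as $\lambda\to\infty$ for every $N$, then $\partial K$ is $C^\infty$.
\end{enumerate}
\end{theorem}

The idea is that \eqref{Flan} asserts the positivity of a hermitian form, and so implies a Cauchy--Schwarz inequality. Applied to two gaussians, one of them centred inside $K$, this controls a localised X-ray transform of $\R^2\setminus K$. That transform is, up to a constant, the function whose graph is $\partial K$. In particular the argument disproves Flandrin's conjecture without numerical computation or special functions.

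\subsection{Curvature}\label{sub3}
A lack of analyticity may produce only a very small excess in \eqref{Flan}. A point of vanishing curvature has a stronger effect. By a \emph{convex body} we mean a compact convex set with nonempty interior.

\begin{theorem}\label{t:curv}
Let $K\subset\R^2$ be a convex body with $C^\infty$ boundary. Then
$$
\lim_{\lambda\to\infty}\Lambda(\lambda K)=1
$$
if and only if the curvature of $\partial K$ vanishes nowhere.
\end{theorem}

Together the two theorems give the following.

\begin{corollary}\label{cor}
If all sufficiently large dilates of a planar convex body satisfy \eqref{Flan}, then its boundary is a real analytic curve of strictly positive curvature.
\end{corollary}

Thus Flandrin's conjecture fails for dilates of bodies that are arbitrarily close to the disc in the $C^\infty$ topology. We do not claim a converse to Corollary \ref{cor}, and we do not know whether any body other than an ellipse satisfies its hypothesis.

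\subsection{Application to $\ell^p$ balls}\label{sub4}
Let $B_p$ be the unit ball of the $\ell^p$ norm on $\R^{2n}$. Among the open problems in \cite{Le}, Lerner asks about the spectrum of the operator with Weyl symbol $\1_{\lambda B_p}$, and in particular about the behaviour of its upper end $\Lambda(\lambda B_p)$ for large $\lambda$. The results recalled above concern $p=2$ and the polyhedral case. Our answer involves the model sets
$$
E_p=\{(x,\xi)\in\R^2:\xi\geq|x|^p\}.
$$

\begin{theorem}\label{t:lp}
\leavevmode
\begin{enumerate}
\item If $n\geq1$, $1\leq p\leq\infty$ and $p\neq2$, then
$$
\liminf_{\lambda\to\infty}\Lambda(\lambda B_p)>1.
$$
\item If $n=1$ and $1<p<\infty$, then $\Lambda(E_p)$ is finite and
$$
\lim_{\lambda\to\infty}\Lambda(\lambda B_p)=\Lambda(E_p).
$$
\end{enumerate}
\end{theorem}

The euclidean ball is therefore the only $\ell^p$ ball for which Flandrin's conjecture is true. For instance, \eqref{Flan} fails for $\{x^4+\xi^4\leq\lambda^4\}$ for all large $\lambda$, although this set is strictly convex and has analytic boundary.

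\subsection*{Contextual remarks}
Our results differ in nature from the problem of bounding $\Lambda(K)$ by a constant independent of the convex set $K$, for which we refer to \cite{Le,BGNO}. Two classical ideas enter the proofs. The first is the detection of analyticity by gaussian wave packets, due to Bros and Iagolnitzer and developed by Sj\"ostrand \cite{Sj}. The second is the appearance of the Airy function near a curve in phase space, which goes back to Berry \cite{Be}. The sufficiency in Theorem \ref{t:curv} comes from a comparison with the parabola, treated in \cite{Le}.

\subsubsection*{Organisation}
Sections \ref{s:an}, \ref{s:curv} and \ref{s:lp} contain the proofs of Theorems \ref{t:an}, \ref{t:curv} and \ref{t:lp} respectively.

\section{Proof of Theorem \ref{t:an}}\label{s:an}
For $K\subset\R^2$ define the hermitian form
$$
Q_K(u,v)=\int_{\R^2\setminus K}W(u,v).
$$
Then $\Lambda(K)\leq1+\varepsilon$ exactly when $Q_K+\varepsilon\langle\cdot,\cdot\rangle$ is positive semidefinite. We shall test this form on the unit vectors
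$$
\gamma_{x_0,\alpha}(y)=\pi^{-1/4}e^{-(y-x_0)^2/2+i\alpha y},
$$
for which a direct calculation gives
\begin{equation}\label{gauss}
W(\gamma_{x_0,\alpha},\gamma_{x_0,\beta})(x,\xi)=\frac1\pi\exp\Bigl(-(x-x_0)^2-\bigl(\xi-\tfrac{\alpha+\beta}2\bigr)^2+i(\alpha-\beta)x\Bigr).
\end{equation}

We also use the following standard criterion; see \cite{Sj} or \cite[Chapter 3]{Ma}. Let $f$ be bounded and compactly supported on $\R$, and set
$$
Tf(x_0,b;\tau)=\int_\R f(x)e^{i\tau bx-\tau(x-x_0)^2/2}\,dx.
$$
If $Tf=O(e^{-c\tau})$ as $\tau\to\infty$ for some $c>0$, uniformly for $(x_0,b)$ near $(0,\pm1)$, then $f$ is real analytic near $0$. If instead $Tf=O(\tau^{-N})$ there for every $N$, then $f$ is $C^\infty$ near $0$. For real $f$ it is enough to consider $(0,1)$.

Fix a point of $\partial K$. An affine map of positive determinant affects the hypotheses only by multiplying $\lambda$ by a constant. We may therefore suppose that this point is the origin, and that $K$ contains the disc of radius $4\delta$ about $(0,1)$ for some $0<\delta<\frac14$. By convexity there are $0<r\leq\delta$ and a continuous function $f$ on $[-r,r]$, with $|f|\leq\delta/2$, such that
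\begin{equation}\label{graph}
(x,\xi)\notin K\iff\xi<f(x)\qquad\text{whenever }|x|\leq r,\ \xi\leq1.
\end{equation}
We extend $f$ by zero.

Let $\varepsilon=\max\{\Lambda(\lambda K)-1,0\}$, which is at most $1$ for large $\lambda$. For $|x_0|\leq r/2$, $|\xi_0|\leq\delta$ and $|b-1|\leq\delta$, put
$$
u=\gamma_{\lambda x_0,\lambda(\xi_0+b)},\qquad v=\gamma_{\lambda x_0,\lambda(\xi_0-b)}.
$$
The disc of radius $\delta$ about $(x_0,\xi_0+b)$ lies in $K$. Hence \eqref{gauss} gives $Q_{\lambda K}(u,u)\leq e^{-\lambda^2\delta^2}$, while $Q_{\lambda K}(v,v)\leq1$. By the Cauchy--Schwarz inequality,
$$
|Q_{\lambda K}(u,v)|\leq(e^{-\lambda^2\delta^2}+\varepsilon)^{1/2}(1+\varepsilon)^{1/2}+\varepsilon.
$$
After rescaling, this reads
\begin{equation}\label{fbi2}
\lambda^2\int_{\R^2\setminus K}e^{-\lambda^2(x-x_0)^2-\lambda^2(\xi-\xi_0)^2+2i\lambda^2bx}\,dxd\xi=O(e^{-c\lambda^2}+\varepsilon^{1/2}).
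\end{equation}
Here and below $c$ denotes a positive constant depending only on $\delta$ and $r$.

We now integrate over $|\xi_0|\leq\delta$. The even function
$$
\chi_\lambda(\xi)=\frac\lambda{\sqrt\pi}\int_{-\delta}^\delta e^{-\lambda^2(\xi-\xi_0)^2}\,d\xi_0
$$
has integral $2\delta$. It equals $1+O(e^{-c\lambda^2})$ on $[-\delta/2,\delta/2]$, and its integral over $[1,\infty)$ is $O(e^{-c\lambda^2})$. By \eqref{graph}, its integrals along the vertical lines in $\R^2\setminus K$ are
$$
\int_{\{\xi:(x,\xi)\notin K\}}\chi_\lambda(\xi)\,d\xi=\delta+f(x)+O(e^{-c\lambda^2}),\qquad|x|\leq r.
$$
In the integrated form of \eqref{fbi2} the region $|x|>r$ contributes $O(e^{-c\lambda^2})$. So does the constant $\delta$, by the formula for the Fourier transform of a gaussian. What remains is
$$
Tf(x_0,b;2\lambda^2)=O(e^{-c\lambda^2}+\varepsilon^{1/2}),
$$
uniformly in $x_0$ and $b$. Both parts of the theorem now follow from the criterion above.

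\section{Proof of Theorem \ref{t:curv}}\label{s:curv}

\subsection{Necessity of nonvanishing curvature}
We start with the model sets.

\begin{proposition}\label{p:model}
If $1\leq p<\infty$ and $p\neq2$, then $\Lambda(E_p)>1$.
\end{proposition}

\begin{proof}
The maps $(x,\xi)\mapsto(sx,\xi/s)$ show that $\Lambda$ takes the same value on all of the sets $\{\xi\geq\varepsilon|x|^p\}$ with $\varepsilon>0$. These include the dilates of $E_p$. If $p$ is not an even integer then $\partial E_p$ is not analytic, and Theorem \ref{t:an} applies.

Suppose that $p\geq4$ is even. Let $d$ be large, and let $Q=Q_E$ with $E=\{\xi\geq d^{-p}x^p\}$. We show that $Q$ violates the Cauchy--Schwarz inequality. Put
$$
\varphi_t=\pi^{1/4}e^{(d+t)^2/2}\gamma_{0,d+t},\qquad0\leq t\leq p.
$$
Given $t,t'\in[0,p]$, write $D=d+(t+t')/2$ and $s=t-t'$. Since $(d+t)^2+(d+t')^2=2D^2+s^2/2$, formula \eqref{gauss} gives
\begin{equation}\label{exact}
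Q(\varphi_t,\varphi_{t'})=\frac{e^{s^2/4}}{\sqrt\pi}\int_\R e^{-x^2+isx}\Bigl(R(D)+\int_0^{d^{-p}x^p}e^{2D\xi-\xi^2}\,d\xi\Bigr)dx,
\end{equation}
where $R(D)=\int_0^\infty e^{-2D\xi-\xi^2}d\xi$. Differentiating under the integral sign, we see that
\begin{equation}\label{mills}
R^{(j)}(D)=O(d^{-j-1}),\qquad j\geq0.
\end{equation}

Next we replace the inner integral in \eqref{exact} by its upper limit $H=d^{-p}x^p$. If $|x|\leq2d$, then $H\leq2^p$ and $2DH\leq2^px^2/d\leq x^2/2$. The error is then at most
$$
2DH^2e^{2DH}\lesssim d^{1-2p}x^{2p}e^{x^2/2}.
$$
If $|x|>2d$, the error is at most $\sqrt\pi e^{D^2}+H$, and this region contributes $O(e^{-d^2})$ to \eqref{exact}. Therefore
\begin{equation}\label{expand}
Q(\varphi_t,\varphi_{t'})=R\bigl(d+\tfrac{t+t'}2\bigr)+d^{-p}P(t-t')+O(d^{1-2p}),
\end{equation}
where
$$
P(s)=\frac1{\sqrt\pi}\int_\R(x+\tfrac{is}2)^pe^{-x^2}\,dx
$$
is a polynomial of degree $p$ with leading coefficient $(i/2)^p$.

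Let $u$ and $v$ be the finite differences of $t\mapsto\varphi_t$ of orders $1$ and $p-1$:
$$
u=\varphi_0-\varphi_1,\qquad v=\sum_{j=0}^{p-1}(-1)^j\binom{p-1}j\varphi_j.
$$
As $2p-2>p$, the polynomial $P$ does not contribute to $Q(v,v)$. From \eqref{mills} and \eqref{expand} we obtain
$$
Q(u,u)=O(d^{-3}),\qquad Q(v,v)=O(d^{1-2p}),\qquad|Q(u,v)|=\frac{p!}{2^p}d^{-p}+O(d^{-p-1}).
$$
Thus $|Q(u,v)|^2$ has size $d^{-2p}$, whereas $Q(u,u)Q(v,v)=O(d^{-2p-2})$. For large $d$ the form $Q$ is not positive semidefinite, so $\Lambda(E)>1$.
\end{proof}

Wigner distributions of Schwartz functions are integrable. By dominated convergence we therefore have, in any dimension,
\begin{equation}\label{lsc}
\1_{K_j}\to\1_E\text{ almost everywhere}\quad\Longrightarrow\quad\Lambda(E)\leq\liminf_{j\to\infty}\Lambda(K_j).
\end{equation}

Now suppose that $\Lambda(\lambda K)\to1$, and that the curvature of $\partial K$ vanishes somewhere. Its zero set is a proper closed subset of $\partial K$, and we choose a boundary point of this subset. After a rigid motion, $K$ is given near that point by $\xi\geq f(x)$. Here $f$ is smooth and convex, $f(0)=f'(0)=f''(0)=0$, and
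$$
\mu(r):=\max\{f(r),f(-r)\}>0
$$
for all small $r>0$.

The maps $A_r(x,\xi)=(x/r,\xi/\mu(r))$ have determinants tending to infinity as $r\to0$. By affine invariance and \eqref{lsc}, any limit $E$ of the sets $A_rK$ along a sequence $r\to0$ satisfies
\begin{equation}\label{limit}
\Lambda(tE)\leq1\quad\text{for all }t>0.
\end{equation}
If $f$ vanishes to finite order $p$ at $0$, then $p\geq4$ is even and $A_rK\to E_p$. This contradicts Proposition \ref{p:model}.

Otherwise $\mu(r)=O(r^N)$ for every $N$, so $\mu(r_j/2)/\mu(r_j)\to0$ along some sequence $r_j\to0$. By Blaschke's selection theorem we may assume that $A_{r_j}K$ converges locally to a closed convex set $E$, and then
$$
[-\tfrac12,\tfrac12]\times[0,\infty)\subset E\subset\{\xi\geq0\}.
$$
By \eqref{limit} and Theorem \ref{t:an}, $\partial E$ is analytic. It contains a segment of the $x$-axis, and hence all of it, so $E=\{\xi\geq0\}$. But each $A_{r_j}K$ omits one of the points $(\pm1,\frac12)$, and so these cannot both be interior points of $E$. This contradiction proves the necessity.

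\subsection{Sufficiency of nonvanishing curvature}
Let $\Op_h(a)$ be the operator on $L^2(\R)$ with kernel
$$
\frac1{2\pi h}\int_\R a(m,\xi)e^{i(x-y)\xi/h}\,d\xi,\qquad m=\frac{x+y}2.
$$
With $h=\lambda^{-2}$, the number $\Lambda(\lambda K)$ is the supremum of $\langle\Op_h(\1_K)u,u\rangle$ over unit vectors $u$. We use three standard facts.

\begin{enumerate}
\item[(a)] The sharp G\aa rding inequality \cite[Chapter 4]{Zw}: if $a\geq0$ is bounded together with all of its derivatives, then $\Op_h(a)\geq-Ch$.
\item[(b)] H\"ormander's estimate \cite[Chapter IX]{St}: if $b\in C_c^\infty(\R^2)$ and $\phi$ is smooth and real with $\partial_x\partial_y\phi\neq0$ on the support of $b$, then the operator with kernel $be^{i\tau\phi}$ has norm $O(\tau^{-1/2})$.
\item[(c)] The function $\mathcal{A}(t)=\int_t^\infty\operatorname{Ai}$ is positive on $\R$, and $\mathcal{A}(t)=1+O(|t|^{-3/4})$ as $t\to-\infty$; see \cite{Le}. Its positivity is equivalent to \eqref{Flan} for the parabola.
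\end{enumerate}

\begin{proposition}\label{p:local}
Let $a\in C_c^\infty(\R^2)$ be nonnegative. Let $K$ be a convex set whose boundary is smooth, with nonvanishing curvature, near the support of $a$. Then
\begin{equation}\label{local}
\Op_h(a\1_K)\leq\Op_h(a)+Ch^{1/16},\qquad0<h\leq1.
\end{equation}
The constant is uniform under small smooth perturbations of $a$ and of that part of $\partial K$.
\end{proposition}

Take $0\leq a\leq1$ with $a=1$ on $K$, and apply (a) to $1-a$. This gives $\Lambda(\lambda K)\leq1+C\lambda^{-1/8}$, so the proposition completes the proof of Theorem \ref{t:curv}.

\begin{proof}
We must bound $\Op_h(a\1_{\R^2\setminus K})$ from below, and may suppose that $h$ is small. If $a$ vanishes near $\partial K$, the bound follows from (a). By a partition of unity and a rotation we may thus assume that, on the support of $a$, the complement of $K$ is $\{\xi<f(x)\}$. We extend $f$ to $\R$ so that $f''\sim1$ and all higher derivatives are bounded.

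Put
$$
g(m,\eta)=a(m,f(m)+\eta)\1_{\eta<0},\qquad k(m,s)=\frac1{2\pi}\int_\R g(m,\eta)e^{is\eta}\,d\eta.
$$
Then $k$ has compact support in $m$, and integration by parts gives
\begin{equation}\label{symbol}
|\partial_m^j\partial_s^lk(m,s)|\lesssim(1+|s|)^{-1-l},\qquad k(m,s)=\frac{a(m,f(m))}{2\pi is}+O(s^{-2}).
\end{equation}
Let $F'=f$. After conjugation by $e^{iF/h}$, our operator has kernel
$$
L(x,y)=e^{i\phi(x,y)/h}\,\frac1hk\Bigl(m,\frac{x-y}h\Bigr),\qquad\phi(x,y)=(x-y)f(m)-F(x)+F(y).
$$
By Taylor's theorem $\phi=(x-y)^3\psi$, where $\psi$ has bounded derivatives and $\psi(x,x)=-f''(x)/24$. Moreover
$$
\partial_x\partial_y\phi=\tfrac14(x-y)f''(m).
$$
We split $L$ smoothly at $|x-y|\sim r_0:=h^{7/24}$.

\emph{The part away from the diagonal.} Consider a dyadic piece $|x-y|\sim r\geq r_0$. If $r\leq1$, we decompose it smoothly into squares whose side is a small multiple of $r$. Rescaled to unit size, each square carries a bounded smooth amplitude and a phase of size $r^3/h$. By (b), the corresponding operator has norm $O((h/r^3)^{1/2})$. If $r>1$ we use squares of a small fixed size, on which the amplitude has size $r^{-1}$ and the phase $(x-y)f(m)/h$ has size $r/h$. This leads to the same bound.

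For each $r$, the projections of the squares onto either axis have bounded overlap. Summing over $r$, we find that this part of the operator has norm
$$
O\bigl((h/r_0^3)^{1/2}\bigr)=O(h^{1/16}).
$$

\emph{The part near the diagonal.} Write it as $L^0(x,y)=L(x,y)\chi((x-y)/r_0)$. Let $\ell=h^{1/4}$, and choose a smooth partition $\sum_j\theta_j^2=1$ adapted to the intervals of length $2\ell$ centred at $x_j=j\ell$. Let $L_j(x-y)$ be obtained from $L^0$ by replacing $m$ with $x_j$ and $\psi$ with $-f''(x_j)/24$.

On the support of $L^0$ we have $|1-\sum_j\theta_j(x)\theta_j(y)|\lesssim(r_0/\ell)^2$. Together with \eqref{symbol}, this gives
$$
\Bigl|L^0(x,y)-\sum_j\theta_j(x)L_j(x-y)\theta_j(y)\Bigr|\lesssim\Bigl(\frac{r_0^2}{\ell^2}+\ell+\frac{\ell r_0^3}h\Bigr)\frac{\1_{|x-y|\lesssim r_0}}{h+|x-y|}.
$$
By Schur's test the difference has norm $O(h^{1/12}\log(1/h))$. It thus suffices to bound the convolutions with $L_j$ from below by $-Ch^{1/16}$, uniformly in $j$.

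Write $g$ and $k$ for $g(x_j,\cdot)$ and $k(x_j,\cdot)$, and set $\kappa=(f''(x_j)h^2/8)^{1/3}$. At frequency $\eta/h$, the Fourier multiplier of $L_j$ is
$$
\int_\R k(s)e^{-i(\kappa s)^3/3-is\eta}\chi(hs/r_0)\,ds.
$$
By van der Corput's second derivative test on dyadic intervals, removing $\chi$ changes this by $O((\kappa r_0/h)^{-3/2})=O(h^{1/16})$. Without $\chi$, it is the convolution of $g$ with $\kappa^{-1}\operatorname{Ai}(\cdot/\kappa)$.

Decompose $g=\alpha\1_{\eta<0}+g_1$, where $\alpha=a(x_j,f(x_j))\geq0$ and $|g_1(\eta)|\lesssim\max\{-\eta,0\}$. By \eqref{symbol}, the convolution changes $g_1$ by at most
$$
C\int_\R s^{-2}\bigl|e^{-i(\kappa s)^3/3}-1\bigr|\,ds\lesssim\kappa.
$$
Up to an error $O(h^{1/16})$, the multiplier is therefore
$$
\alpha\mathcal{A}(\eta/\kappa)+g_1(\eta).
$$
We now use (c). For $\eta\geq-\kappa^{1/2}$ this expression is at least $-C\kappa^{1/2}$. For $\eta<-\kappa^{1/2}$ it equals $g(\eta)+O(\kappa^{3/8})$, and $g\geq0$. Since $\kappa\sim h^{2/3}$, this proves \eqref{local}.

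The constants depend only on the size of the support of $a$, on finitely many derivatives of $a$ and $f$, and on a lower bound for $f''$. This gives the stated uniformity.
\end{proof}

\section{Proof of Theorem \ref{t:lp}}\label{s:lp}

\subsection{The lower bound}
First let $1<p<\infty$, and write points of $\R^{2n}$ as $(x_1,\xi_1,z')$. After translation by $\lambda$ in the $\xi_1$ direction, the lower boundary of $\lambda B_p$ is
$$
\xi_1=\lambda-\bigl(\lambda^p-|x_1|^p-\|z'\|_p^p\bigr)^{1/p}.
$$
Make the symplectic substitution $x_1=sX$, $\xi_1=\Xi/s$, where $s^{p+1}=p\lambda^{p-1}$. As $\lambda\to\infty$ we have $s\to\infty$ and $s/\lambda\to0$, and the lower boundary becomes
$$
\Xi=\bigl(|X|^p+s^{-p}\|z'\|_p^p\bigr)(1+o(1)),
$$
locally uniformly. The upper boundary recedes to infinity, so the transformed sets converge to $E_p\times\R^{2n-2}$. Using \eqref{lsc} and testing on tensor products, we obtain
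\begin{equation}\label{lower}
\liminf_{\lambda\to\infty}\Lambda(\lambda B_p)\geq\Lambda(E_p\times\R^{2n-2})\geq\Lambda(E_p).
\end{equation}

When $p=1$ or $p=\infty$, suitable translates of $\lambda B_p$ converge to a wedge $\{l_1\leq0,\ l_2\leq0\}$. For $p=\infty$ we may take $l_1=x_1$ and $l_2=\xi_1$. For $p=1$ we may take the forms $l\pm x_1$, where $l$ is the sum of all the other coordinates. In both cases the Poisson bracket of the two forms is nonzero, so the wedge is symplectically equivalent to $E_1\times\R^{2n-2}$. Part (1) now follows from Proposition \ref{p:model}.

\subsection{The upper bound}
From now on $n=1$ and $1<p<\infty$. Away from the four points where it meets the axes, $\partial B_p$ is smooth with nonvanishing curvature. To handle those points we need a localised form of the inequality $\Op_h(\1_{E_p})\leq\Lambda(E_p)$, which holds for every $h$ by scaling.

Fix even functions $\chi_1,\chi_2\in C_c^\infty(\R)$ that are nonincreasing on $[0,\infty)$. We require that $\chi_1=1$ on $[-2,2]$, that $\chi_2=1$ near $0$, and that $\chi_2$ is supported in $[-1,1]$. Let $b(x,\xi)=\chi_1(x)^2\chi_2(\xi)^2$.

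\begin{lemma}\label{l:loc}
If $\Lambda(E_p)<\infty$, then as $\eta\to0$,
$$
\Op_\eta(b\1_{E_p})\leq\Lambda(E_p)\Op_\eta(b)+o(1).
$$
\end{lemma}

\begin{proof}
We first record a consequence of (b). Suppose that $A\in L^2(\R^2)$ vanishes almost everywhere outside an open set on which $\phi$ is smooth and $\partial_x\partial_y\phi\neq0$. Then the operator with kernel $Ae^{i\phi/\eta}$ tends to zero in norm. To see this, approximate $A$ in $L^2$ by test functions on that open set, and estimate the error in the Hilbert--Schmidt norm.

Let $S=\Op_\eta(b\1_{E_p})$, and note that $b\1_{E_p}=\chi_2(\xi)^2\1_{E_p}$. On the Fourier side, the operator
$$
S-\chi_2(\eta D)\Op_\eta(\1_{E_p})\chi_2(\eta D)
$$
has kernel
$$
\1_{m>0}\,\frac{\chi_2(m)^2-\chi_2(\xi)\chi_2(\xi')}{\pi(\xi-\xi')}\,\sin\frac{(\xi-\xi')m^{1/p}}\eta,\qquad m=\frac{\xi+\xi'}2.
$$
The observation above applies to this kernel, and shows that
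\begin{equation}\label{half}
S\leq\Lambda(E_p)\chi_2(\eta D)^2+o(1).
\end{equation}

Returning to the original variables, let $m=(x+y)/2$. The kernel of $S-\chi_1S\chi_1$ is supported where $|m|\leq1$ and $|x-y|\geq2$. Integrating by parts in $\xi$, we find that it equals
$$
\bigl(1-\chi_1(x)\chi_1(y)\bigr)\frac{i\chi_2(|m|^p)^2}{2\pi(x-y)}e^{i(x-y)|m|^p/\eta}+O\Bigl(\frac\eta{|x-y|^2}\Bigr)
$$
there. Hence $\|S-\chi_1S\chi_1\|\to0$ as well. The lemma follows on multiplying \eqref{half} by $\chi_1$ on both sides, since $\chi_1\chi_2(\eta D)^2\chi_1=\Op_\eta(b)+O(\eta)$.
\end{proof}

Write $K=B_p$. A rigid motion places any one of the four exceptional points at the origin, with $K$ given locally by $\xi\geq1-(1-|x|^p)^{1/p}$. In these coordinates define
$$
\delta_\rho(x,\xi)=(\rho x,\rho^p\xi/p),\qquad K_\rho=\delta_\rho^{-1}K,\qquad b_\rho=b\circ\delta_\rho^{-1}.
$$
As $\rho\to0$, the lower boundary of $K_\rho$ converges to the graph of $|x|^p$ locally uniformly, and smoothly away from $x=0$. For any symbol $\sigma$, the operator $\Op_h(\sigma\circ\delta_\rho^{-1})$ is unitarily equivalent to $\Op_{ph/\rho^{p+1}}(\sigma)$.

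Fix a small $\rho_*>0$ depending only on $p$, and let $0<\eta\leq1$. For small $h$ define $\rho$ by $ph/\rho^{p+1}=\eta$, and choose $J$ with $\rho_*\leq2^J\rho<2\rho_*$. Then
$$
b_{2^J\rho}=b_\rho+\sum_{j=1}^Ja_j,\qquad a_j=b_{2^j\rho}-b_{2^{j-1}\rho}.
$$
Rescaling by $\delta_{2^j\rho}$ turns $a_j$ into the fixed nonnegative function $b(x,\xi)-b(2x,2^p\xi)$, which vanishes near the origin. It also turns $h$ into $h_j=2^{-j(p+1)}\eta$. Proposition \ref{p:local} and (a) therefore give
\begin{equation}\label{annuli}
\Op_h(a_j\1_K)\leq\Op_h(a_j)+Ch_j^{1/16},\qquad\Op_h(a_j)\geq-Ch_j,
\end{equation}
with $C$ independent of $j$, $h$ and $\eta$. These errors sum to $O(\eta^{1/16})$.

The remaining piece $\Op_h(b_\rho\1_K)$ is unitarily equivalent to $\Op_\eta(b\1_{K_\rho})$. For fixed $\eta$, this converges to $\Op_\eta(b\1_{E_p})$ in the Hilbert--Schmidt norm as $h\to0$.

Finally, fix $a\in C_c^\infty(\R^2)$ with $0\leq a\leq1$ and $a=1$ on the unit neighbourhood of $K$. Let $a_0$ be $a$ minus the four copies of $b_{2^J\rho}$, one for each exceptional point. Since $\rho_*$ is small, $a_0$ is nonnegative. It vanishes near the four points and ranges over a compact family of test functions. Hence \eqref{annuli} also holds for $j=0$, with $h_0=h$.

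We now add up the pieces. Take $\eta=1$ first, and bound the four central pieces, and the four operators $\Op_h(b_\rho)$, by their Hilbert--Schmidt norms. This shows that $\Op_h(\1_K)\leq C$ for small $h$, and so $\Lambda(E_p)<\infty$ by \eqref{lower}.

Lemma \ref{l:loc} is now available for the central pieces. Since $\Lambda(E_p)\geq1$, the two inequalities in \eqref{annuli} give
$$
\Op_h(a_j\1_K)\leq\Lambda(E_p)\Op_h(a_j)+Ch_j^{1/16}
$$
for all the others. Consequently
$$
\Op_h(\1_K)\leq\Lambda(E_p)\Op_h(a)+e(h,\eta),\qquad\lim_{\eta\to0}\limsup_{h\to0}e(h,\eta)=0.
$$
As $\Op_h(a)\leq1+Ch$, we conclude that $\limsup_{\lambda\to\infty}\Lambda(\lambda B_p)\leq\Lambda(E_p)$. Together with \eqref{lower}, this proves Part (2).

\begin{thebibliography}{99}

\bibitem{BGNO} J. Bennett, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{A phase-space approach to weighted Fourier extension inequalities}, Forum Math. Sigma \textbf{13} (2025).

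\bibitem{Be} M. V. Berry, \emph{Semi-classical mechanics in phase space: a study of Wigner's function}, Philos. Trans. Roy. Soc. London Ser. A \textbf{287} (1977), 237--271.

\bibitem{BDW} A. J. Bracken, H.-D. Doebner and J. G. Wood, \emph{Bounds on integrals of the Wigner function}, Phys. Rev. Lett. \textbf{83} (1999), 3758--3761.

\bibitem{DDL} B. Delourme, T. Duyckaerts and N. Lerner, \emph{On integrals over a convex set of the Wigner distribution}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper No. 6.

\bibitem{Fl} P. Flandrin, \emph{Maximum signal energy concentration in a time-frequency domain}, Proc. IEEE ICASSP (1988), 2176--2179.

\bibitem{Fo} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Le} N. Lerner, \emph{Integrating the Wigner Distribution on Subsets of the Phase Space, a Survey}, Memoirs of the European Mathematical Society, EMS Press, 2024.

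\bibitem{LO} E. H. Lieb and Y. Ostrover, \emph{Localization of multidimensional Wigner distributions}, J. Math. Phys. \textbf{51} (2010), 102101.

\bibitem{Ma} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{We} R. F. Werner, \emph{Wigner quantisation of arrival time and oscillator phase}, J. Phys. A \textbf{21} (1988), 4565--4575.

\bibitem{WB} J. G. Wood and A. J. Bracken, \emph{Bounds on integrals of the Wigner function: the hyperbolic case}, J. Math. Phys. \textbf{46} (2005), 042103.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
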